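\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\title{On a reduction criterion for hyperbolic $K(\pi,1)$ varieties of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a K\"ahler hyperbolic \'etale $K(\pi,1)$ variety with residually finite fundamental group, defined over the function field of a complex curve, has a reduction with canonical singularities if and only if inertia acts trivially on its fundamental groups. The dimension is arbitrary and no fibration is assumed. Criteria of this type were known for hyperbolic curves, by Oda and Tamagawa, and for polycurves, by Nagamachi.
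\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $O_K$ is the local ring of a smooth complex curve at a point $0$, and $K$ is its fraction field. We fix an algebraic closure $\overline K$ and an inertia group $I_K\subset{\rm Gal}(\overline K/K)$. A smooth projective geometrically connected variety $X$ over $K$ spreads out to a family of complex manifolds $X_t$, for $t\neq0$ near $0$. We put $\pi=\pi_1(X_t)$ and $\Delta=\pi_1^{\rm et}(X_{\overline K})\cong\widehat\pi$.

Serre and Tate \cite{ST} showed that the action of inertia on $H^1$ decides whether an abelian variety has good reduction. For hyperbolic curves, Oda \cite{Oda1}, \cite{Oda2} and Tamagawa \cite{Tama} proved the corresponding statement for the outer action on the fundamental group. Nagamachi \cite{Nag1} suggested that such a criterion should hold for anabelian varieties in general. He proved one for proper polycurves with sections, in terms of the actions of inertia at all closed points, when the residue characteristic is $0$ or large. In \cite{Nag2} he treated hyperbolic polycurves without sections, using the outer action alone. Hyperbolic polycurves of every dimension are now known to be anabelian, by Carlson \cite{Car}.

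Nagamachi's proofs apply the criterion for curves to each step of a tower of curve fibrations. The properties which make a variety a candidate for being anabelian, however, are that it is a $K(\pi,1)$ and that it is hyperbolic. We show that these two properties already yield a criterion.

We call $X$ a \emph{hyperbolic $K(\pi,1)$ variety} if it is an \'etale $K(\pi,1)$, the group $\pi$ is residually finite, and some ample class is hyperbolic in Gromov's sense (Definition \ref{hyp}). Every proper hyperbolic polycurve is one. We say that $X$ has \emph{canonical reduction} if it has a normal flat projective model $\X$ over $O_K$, with $K_\X$ an ample $\Q$-Cartier divisor, whose special fiber $X_0$ is a normal variety with canonical singularities. Such a model is unique.

\begin{thm}\label{main}
Let $X$ be a hyperbolic $K(\pi,1)$ variety over $K$ of dimension $n\geq1$. The following are equivalent.
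\begin{description}
\item{(A)} $X$ has canonical reduction.
\item{(B)} The outer action of $I_K$ on $\Delta$ is trivial. Moreover, for each closed point $x\in X$ and each valuation ring of $K(x)$ above $O_K$, the inertia group $I_{K(x)}$ acts trivially on $\pi_1^{\rm et}(X_{\overline K},\bar x)$.
\end{description}
If $\pi$ is a word-hyperbolic group or a CAT(0) group, they are also equivalent to the following.
\begin{description}
\item{(C)} The monodromy around $0$ is trivial in ${\rm Out}(\pi)$.
\end{description}
When (A) holds, $X_0$ is Gorenstein, and its only possible isolated hypersurface singularities are ordinary double points with $n\geq3$ odd. In particular $X_0$ is smooth if $n\leq2$.
\end{thm}

If $X$ has a rational point, the second half of (B) implies the first, and (B) is the condition of \cite{Nag1}.

The theorem stops short of the full expectation in \cite{Nag1}. For $n\geq3$ we do not prove that $X_0$ is smooth, although we know no example in which it is singular. We also do not treat positive residue characteristic.

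We now outline the proof of (B) $\Rightarrow$ (A). Take a semistable model with special fiber $Y_0=\bigcup_{k\geq1} Y_k$. By (B), every covering of $X$ extends to an \'etale covering of the model. The $K(\pi,1)$ property and $p$-adic Hodge theory then produce one component $Y_1$ which carries all canonical forms on all finite \'etale coverings of $Y_0$.

Next we filter the dualizing sheaf of $Y_0$ by adjoint bundles $P_k$ on the components. Each $P_k$ satisfies a vanishing theorem after a twist by an $N$-th root of a line bundle coming from $\pi$. By hyperbolicity, the twist changes the Dolbeault operator by $O(N^{-1})$, while it creates a spectral gap of order $N^{-1/2}$. So it can be removed, and it follows that the twist of $P_k$ has no sections for $k\neq1$.

Finally, $K_X$ has two extensions to the model: the dualizing sheaf, and the one whose class comes from $\pi$. We show that the twist of $P_k$ does have sections on certain components where the difference of the two extensions is extremal. All these components must therefore be $Y_1$, which forces the stable limit to be irreducible with canonical singularities.

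Several ingredients have earlier sources. The perturbation by a line bundle of small curvature is Gromov's \cite{Gr}, the passage to finite coverings goes back to Kazhdan, and the nonvanishing theorem is Koll\'ar's \cite{Ko1}, \cite{Ko2}. Recovering differential forms from the cohomology of the fundamental group by Hodge--Tate theory is an idea of Mochizuki \cite{Moch}. It is used for forms of top degree in \cite{Car}.

The paper is arranged as follows. Section 2 collects definitions and known facts. Section 3 relates (A), (B) and (C) to the fundamental group of a model. Section 4 constructs the component $Y_1$, and Section 5 studies the bundles $P_k$. Section 6 proves Theorem \ref{main}. Section 7 proves Koll\'ar's theorem in the form that we need.

\section{Review of hyperbolic $K(\pi,1)$ varieties and their models}

A class in $H^2(M,\R)$ of a compact manifold $M$ is \emph{hyperbolic} if a representing form has a bounded primitive on the universal covering \cite{Gr}.

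\begin{dfn}\label{hyp}
We say that $X$ is a \emph{hyperbolic $K(\pi,1)$ variety} if the following hold.
\begin{enumerate}
\item For every connected finite \'etale covering $X'$ of $X_{\overline K}$ and every $N$, the map $H^*(\pi_1^{\rm et}(X'),\Z/N)\to H^*(X',\Z/N)$ is an isomorphism.
\item The group $\pi$ is residually finite.
\item There is an ample line bundle $H$ on $X_{\overline K}$ whose class on $X_t$ is hyperbolic.
\end{enumerate}
\end{dfn}

\begin{rem}
Bounded classes are hyperbolic \cite{Ke}. So condition 3 follows from condition 1 when $\pi$ is word-hyperbolic. Condition 3 also passes to the source of a finite morphism. For a proper hyperbolic polycurve, conditions 1 and 2 are standard. Its canonical class is ample, and is a sum of Euler classes of surface bundles, which are bounded \cite{Mor}. Outside polycurves and their \'etale quotients, condition 1 is usually the hard one to verify.
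\end{rem}

From now on $X$ is a hyperbolic $K(\pi,1)$ variety of dimension $n$.

\begin{lem}\label{basic}
\begin{enumerate}
\item $K_X$ is ample.
\item The groups $\Delta$ and $\pi$ are torsion free and have trivial center.
\item $H^2(\pi,\Z)\cong H^2(X_t,\Z)$. For any $N$, each element of $H^2(\pi,\Z)$ becomes divisible by $N$ on a subgroup of finite index.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion 1 is \cite[Theorem 2.11]{CY}.

The group $\Delta$ has finite cohomological dimension, so it is torsion free. For the center we use the usual Lefschetz argument. Let $z\neq1$ be central, and take an open normal subgroup not containing $z$, with associated covering $X'$. Then $z$ acts on $X'$ without fixed points and acts trivially on its cohomology. Hence $X'$ has Euler number $0$, contrary to \cite[0.4.A]{Gr}. Since $\pi$ is a dense subgroup of $\Delta$, assertion 2 follows.

The composite $H^2(\Delta,\Z/N)\to H^2(\pi,\Z/N)\to H^2(X_t,\Z/N)$ is bijective and the second map is injective, so both maps are bijective. Thus every integral class on $X_t$ vanishes on $\pi_2(X_t)$, and so comes from $\pi$. Its reduction modulo $N$ comes from $\Delta$, and so vanishes on an open subgroup.
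\end{proof}

\begin{prop}\label{models}
After a finite extension of $K$, the bundle $H$ is defined over $K$, and there is a morphism $\mu:\Y\to\X$ of projective models of $X$ with the following properties.
\begin{enumerate}
\item $\X$ is normal, $K_\X$ is $\Q$-Cartier and ample, $X_0$ is reduced, and $(\X,X_0)$ is log canonical. In particular $\X$ is klt.
\item $\Y$ is regular, and its special fiber $Y_0=\sum_{k\geq1}Y_k$ is a reduced simple normal crossing divisor.
\item $H$ extends to an ample $\Q$-divisor on $\Y$.
\end{enumerate}
\end{prop}

\begin{proof}
The model $\X$ is the stable model. It exists after a finite extension, is unique, and commutes with further extensions \cite[Chapter 2]{Ko3}. Take the closure of $X$ in an embedding given by a multiple of $H$. Some blow-up of it, with center in the special fiber, dominates $\X$ \cite{RG}. Apply semistable reduction \cite{KKMS} to this blow-up. Only finite morphisms and blow-ups centered in the special fiber occur, so $H$ retains an ample extension.
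\end{proof}

In topological statements, $\X$ and $\Y$ denote the parts lying over a small closed disc around $0$. These retract onto their special fibers.

\section{The fundamental group of a model}

We begin with the easier implications.

\begin{prop}\label{easy}
Suppose that (A) holds, with model $\X$. Then $\Delta\to\pi_1^{\rm et}(X_0)$ is an isomorphism, and (B) and (C) hold.
\end{prop}

\begin{proof}
We work over the henselization of $O_K$. Every finite base change of $\X$ is klt by inversion of adjunction \cite[Theorem 5.50]{KM}. In particular it is normal, so $\Delta\to\pi_1^{\rm et}(X_0)$ is surjective.

Let $G$ be a finite quotient of $\Delta$. After a base change, let $\X_G\to\X$ be the normalization in the corresponding covering. By Abhyankar's lemma and purity, we may assume that it is \'etale over the smooth locus $X_0^{\rm sm}$ of $X_0$. As $G$ varies, we obtain a homomorphism $\pi_1(X_0^{\rm sm})\to\Delta$.

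The smooth locus of a small neighborhood of a klt singularity has finite fundamental group \cite{Br}, and $\Delta$ is torsion free. Hence each of our $G$-coverings of $X_0^{\rm sm}$ extends to an \'etale covering of $X_0$. On the other hand, $\X_G$ is klt and therefore Cohen--Macaulay \cite[5.20, 5.22]{KM}. Its special fiber is Cohen--Macaulay and regular in codimension one, so it is normal and equals this \'etale covering. Thus $G$ acts freely on $\X_G$. This proves that $\Delta\to\pi_1^{\rm et}(X_0)=\pi_1^{\rm et}(\X)$ is injective.

The kernel of $\pi_1^{\rm et}(X)\to\pi_1^{\rm et}(\X)$ is now a normal complement of $\Delta$, so it centralizes $\Delta$. It contains the image of each $I_{K(x)}$, because $x$ extends to an integral point of $\X$. This gives (B). Applying (B) to a section through a smooth point of $X_0$, and using $\pi\subset\Delta$, we obtain (C).
\end{proof}

\begin{prop}\label{pi1}
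Let $\Y$ be as in Proposition \ref{models}. Suppose either that (B) holds, or that (C) holds and $\pi$ is word-hyperbolic or CAT(0). Then $\pi\to\pi_1(\Y)$ is an isomorphism.
\end{prop}

\begin{proof}
The group $\Pi=\pi_1(\Y\setminus Y_0)$ is an extension of $\Z$ by $\pi$. A meridian $\gamma_k$ of $Y_k$ maps to $1\in\Z$, and $\pi_1(\Y)$ is the quotient of $\Pi$ by the normal closure of the meridians. Since $\pi$ has trivial center, at most one lift of $1$ centralizes $\pi$. It therefore suffices to show that every $\gamma_k$ centralizes $\pi$. Under (B), this follows by considering a local section through a general point of $Y_k$.

Assume (C). Write $\Pi=\pi\times\Z$ and $\gamma_k=(g_k,1)$. Let $|g|$ denote the stable translation length of $g\in\pi$. For $g\neq1$ there is a homomorphism $\varphi_g$ from the centralizer $Z(g)$ to $\R$ such that
\begin{equation}\label{convex}
\varphi_g(h)<\varphi_g(g)\qquad\text{if }h\in Z(g),\ h\neq g,\ |h|\leq|g|.
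\end{equation}
In the word-hyperbolic case this holds because $Z(g)$ is infinite cyclic. In the CAT(0) case, take the translation along the $\R$-factor of the minimal set of $g$, and use the flat torus theorem \cite[II.6.8, II.7.1]{BH}.

Suppose that some $g_k\neq1$, and choose $k$ with $|g_k|$ maximal. Let $C\subset Y_k$ be a general complete intersection curve. It meets every connected component of every $Y_j\cap Y_k$, $j\ne k$. Remove these points $y$ from $C$, and consider the normal circle bundle of $Y_k$ over the rest. The image of its fundamental group in $\pi$ lies in $Z(g_k)$. The locus $\arg t=0$ is a section of this bundle, and its boundary is $\sum_y(\gamma_{j(y)}-\gamma_k)$ up to sign. Hence
\[
\sum_y\bigl(\varphi_{g_k}(g_{j(y)})-\varphi_{g_k}(g_k)\bigr)=0 .
\]
By \eqref{convex}, the two meridians at each $y$ coincide. Repeating the argument on the neighboring components, we see that the two meridians coincide along every double locus of $Y_0$. So the meridians define an element of $\Pi$ which is invariant under transport along all loops in $\Y\setminus Y_0$. Thus $g_k$ is central in $\pi$, a contradiction.
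\end{proof}

For the rest of this section, and in Sections 4 and 5, we fix $\Y$ and assume that $\pi_1(\Y)=\pi$. We will use the following part of the Clemens--Schmid sequence \cite{Cl}, which holds for any projective semistable degeneration:
\begin{equation}\label{CS}
H^q_{Y_0}(\Y,\Q)\longrightarrow H^q(Y_0,\Q)\longrightarrow H^q(X_t,\Q)\quad\text{is exact.}
\end{equation}

\begin{lem}\label{ext}
Every line bundle on $X$ extends to a line bundle on $\Y$ whose class lies in $H^2(\pi,\Z)\subset H^2(\Y,\Z)$.
\end{lem}

\begin{proof}
Take any extension. By Lemma \ref{basic}, its class differs from an element of $H^2(\pi,\Z)$ by a class $\delta$ which vanishes on $X_t$. By \eqref{CS}, the restriction of $\delta$ to $\Y\setminus Y_0$ is torsion. By the Wang sequence, this restriction lies in the coinvariants of the monodromy on $H^1(X_t,\Z)$. That monodromy is trivial, so the coinvariants are torsion free. Hence $\delta$ is an integral combination of the classes $[Y_k]$, and we twist the extension accordingly.
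\end{proof}

We write $\cK$ and $\cH$ for such extensions of $K_X$ and $H$.

\section{Canonical forms on coverings of the special fiber}

For a normal subgroup $\pi'\subset\pi$ of finite index, let $\Y'\to\Y$ be the associated covering, $Y_k'$ the full inverse image of $Y_k$, and $\Delta'$ the closure of $\pi'$ in $\Delta$.

\begin{prop}\label{principal}
The components can be numbered so that, for every $\pi'$, extension by zero
\[
H^0(Y_1',\omega_{Y_1'})\longrightarrow H^0(Y_0',\omega_{Y_0'})
\]
is an isomorphism.
\end{prop}

\begin{proof}
Fix a prime $p$. Take $u\in H^{2n}(\Delta,\Q_p)$ with $\int_{X_t}u=1$. Since $\sum_k\int_{Y_k}u=1$, we may assume that $\int_{Y_1}u\neq0$.

The covering $\Y'$ is algebraic over an \'etale neighborhood of $0$. So $\Y'$, the $Y_k'$ and a base point in $Y_0'$ are defined over a finitely generated field, which we embed in a finite extension of $\Q_p$. The $p$-adic cohomology of any variety over that extension is a de Rham representation, and the associated filtered vector space is de Rham cohomology with Deligne's Hodge filtration \cite{Be}. For a de Rham representation $R$, put $e(R)=\dim{\rm gr}^0D_{\rm dR}(R)$. This is additive in exact sequences, and
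\[
e(H^n(Y_0',\Q_p))=h^n(Y_0',\cO),\qquad e(H^n(Y_1',\Q_p))=h^n(Y_1',\cO).
\]

As $\Delta'$ is the geometric fundamental group of $Y_0'$, the image $A$ of $H^n(\Delta',\Q_p)$ in $H^n(Y_0',\Q_p)$ is a subrepresentation. By the $K(\pi,1)$ property, $A$ maps isomorphically onto $H^n(X_t',\Q_p)$. By \eqref{CS}, it follows that $H^n(Y_0',\Q_p)/A$ is a quotient of
\[
H^n_{Y_0'}(\Y',\Q_p)\cong H^{n+2}(Y_0',\Q_p)^\vee(-n-1).
\]
The Hodge filtration of the last space has its jumps in $[1,n+1]$. Hence $e(A)=h^n(Y_0',\cO)$.

Let $0\neq a\in H^n(\Delta',\Q_p)$. By Poincar\'e duality on $X_t'$, there is $b\in H^n(\Delta',\Q_p)$ with $a\cup b=u$. Since $\int_{Y_1'}u\neq0$, the restriction of $a$ to $Y_1'$ is nonzero. Thus $A$ embeds in $H^n(Y_1',\Q_p)$, and $h^n(Y_0',\cO)\leq h^n(Y_1',\cO)$. The map in the statement is injective, so Serre duality finishes the proof.
\end{proof}

\section{Adjoint bundles on the components}

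By Proposition \ref{models}, there is a $\Q$-divisor $W=\sum w_kY_k$ such that $\cH+W$ is ample. After a small perturbation, the $w_k$ are distinct. Define a line bundle on $Y_k$ by
\[
P_k=K_{Y_k}+\sum_{w_j>w_k}Y_j|_{Y_k}.
\]
Put $Z_k=\bigcup_{w_j\geq w_k}Y_j$ and $Z_k^+=\bigcup_{w_j>w_k}Y_j$. Then $\omega_{Z_k}\subset\omega_{Y_0}$, and there is an exact sequence
\begin{equation}\label{filt}
0\longrightarrow\omega_{Z_k^+}\longrightarrow\omega_{Z_k}\longrightarrow P_k\longrightarrow0 .
\end{equation}
Let $L_k=(\cH+W)|_{Y_k}$. Since $Y_0\equiv0$, for rational $\eps>0$ we have
\begin{equation}\label{adj}
P_k+\eps\cH\equiv K_{Y_k}+B_{k,\eps}+\eps L_k .
\end{equation}
Here the coefficient of $Y_j|_{Y_k}$ in $B_{k,\eps}$ is $1-\eps(w_j-w_k)$ if $w_j>w_k$, and $\eps(w_k-w_j)$ if $w_j<w_k$. For small $\eps$ these coefficients lie in $(0,1)$.

We take $\eps=1/N$. By Lemma \ref{basic}, there is a decreasing sequence of normal subgroups $\pi^{(i)}\subset\pi$, $i\geq1$, of finite index $d_i$ and with trivial intersection, such that the class of $\cH$ is divisible by $N$ on $\pi^{(1)}$. We mark the associated coverings by the superscript $(i)$. On $\Y^{(1)}$, choose a holomorphic line bundle $\cM$ with $\cM^{\otimes N}\cong\cH$.

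\begin{prop}\label{compare}
If $N$ is large enough, the following hold for every $k$.
\begin{enumerate}
\item $h^q(Y_k^{(i)},P_k)=o(d_i)$ for $q>0$.
\item If $H^0(Y_k^{(1)},P_k\otimes\cM)\neq0$, then $\chi(Y_k,P_k)>0$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $V=Y_k$ and drop the index $k$.

\emph{Step 1: choices independent of $N$.} Give $\cH$ a Hermitian metric, with Chern form $\eta$. Its class comes from $H^2(\pi,\R)$ and is hyperbolic on $X_t$. Hyperbolicity of a class in $H^2(\pi,\R)$ does not depend on the finite complex with fundamental group $\pi$ on which it is tested \cite[Theorem 2.4]{BK}. So on the universal covering $\widetilde\Y$ we have $\eta=d\theta$ with $\theta$ bounded. Fix also a K\"ahler form $\omega_0$ on $V$ in the class of $L$.

\emph{Step 2: removing the boundary.} By Kawamata's covering lemma \cite[Theorem 1-1-1]{KMM}, there is a finite Galois morphism $\nu:V^\sharp\to V$, with group $G$ and $V^\sharp$ smooth, such that $M=\nu^*(P-K_V-B_\eps)$ is an integral divisor and
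\[
\nu_*(\omega_{V^\sharp}\otimes M)^G\cong P .
\]
Choose a $G$-invariant K\"ahler form $\omega$ in the class $\nu^*L$ with $\omega\geq\frac12\nu^*\omega_0$. For instance, take the mean of $\nu^*\omega_0$ and any invariant K\"ahler form in this class. We give $V^\sharp$ the metric $\eps\omega$. By \eqref{adj}, $M$ has an invariant Hermitian metric with Chern form $\eps\omega-\eps\nu^*\eta$. The bundle $\cM$ inherits a metric with Chern form $\eps\eta$. Thus $M\otimes\cM$ has Chern form $\eps\omega$.

\emph{Step 3: the spectral gap.} Put $\widetilde V=V^\sharp\times_\Y\widetilde\Y$. This is a complete K\"ahler manifold, possibly disconnected. Let $D$ and $D'$ be the operators $\bar\partial+\bar\partial^*$ on square integrable $(n,\bullet)$-forms on $\widetilde V$ with values in $M$ and in $M\otimes\cM$ respectively. By the Bochner--Kodaira--Nakano inequality,
\[
\|D'v\|\geq2\|v\|\qquad\text{for $v$ of type $(n,q)$, $q\geq1$.}
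\]
Since $\widetilde\Y$ is simply connected, $\cM$ has a smooth unitary trivialization on it in which the connection form is a universal constant times $\eps\theta$. Use it to identify the spaces on which $D$ and $D'$ act. Then $D-D'$ has order zero, and
\[
\|D-D'\|\leq c\,\eps\sup|\theta|_{\eps\omega}=c\sqrt\eps\,\sup|\theta|_\omega\leq c\sqrt{2\eps}\,\sup|\theta|_{\omega_0},
\]
where $c$ depends only on $n$. The last supremum does not depend on $N$ or $\nu$. So $\|D-D'\|<1$ for large $N$, and then
\begin{equation}\label{gap}
\|Dv\|\geq\|v\|\qquad\text{for $v$ of type $(n,q)$, $q\geq1$.}
\end{equation}

\emph{Step 4: finite coverings.} Let $b^q$ be the von Neumann $\pi$-dimension of the space of $G$-invariant $(n,q)$-forms in the kernel of $D$. Then
\begin{equation}\label{approx}
\limsup_i\frac{h^q(V^{(i)},P)}{d_i}\leq b^q,\qquad\chi(V,P)=\sum_q(-1)^qb^q .
\end{equation}
These are Kazhdan's inequality and Atiyah's index theorem \cite{At}, for $G$-invariant forms. We recall the reason. The heat kernel on $V^{\sharp(i)}$ is the sum of the $\pi^{(i)}$-translates of the heat kernel on $\widetilde V$. By Gaussian decay, the trace of $e^{-sD^2}$ on invariant $(n,q)$-forms on $V^{\sharp(i)}$, divided by $d_i$, converges to the von Neumann trace on $\widetilde V$. These normalized traces bound $h^q(V^{(i)},P)/d_i$ from above, and their alternating sum is $\chi(V,P)$. Letting $s\to\infty$ gives \eqref{approx}.

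By \eqref{gap}, $b^q=0$ for $q>0$. This proves assertion 1, and shows that $\chi(V,P)=b^0$.

\emph{Step 5: removing the twist.} Suppose that $P\otimes\cM$ has a nonzero section on $V^{(1)}$. By \eqref{adj} and Kawamata--Viehweg vanishing, $\chi(V^{(1)},P\otimes\cM)>0$. The index formula applies equally to $D'$ and the group $\pi^{(1)}$. Since $D'$ has no kernel in positive degrees, there is a nonzero invariant square integrable $(n,0)$-form $v$ with $D'v=0$. Hence $\|Dv\|<\|v\|$.

The nonzero spectrum of $D^2$ on $(n,0)$-forms is contained in its spectrum on $(n,1)$-forms, which lies in $[1,\infty)$ by \eqref{gap}. So $v$ has nonzero projection to the kernel of $D$, and $b^0>0$.
\end{proof}

We fix such an $N$.

\begin{cor}\label{only}
If $H^0(Y_k^{(1)},P_k\otimes\cM)\neq0$, then $k=1$.
\end{cor}

\begin{proof}
By Proposition \ref{compare}, $h^0(Y_k^{(i)},P_k)/d_i$ tends to $\chi(Y_k,P_k)>0$. By the same proposition and induction on \eqref{filt}, the dimension of $H^1(\omega_{Z_k^+})$ on the $i$-th covering is $o(d_i)$. So for large $i$, some nonzero section of $P_k$ lifts to a section of $\omega_{Z_k}\subset\omega_{Y_0}$ on that covering. This lift is nonzero on $Y_k^{(i)}$, and Proposition \ref{principal} gives $k=1$.
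\end{proof}

To produce sections we use the Shafarevich map \cite{Cam}, \cite{Ko1}. Let $V$ be a connected smooth projective variety with a homomorphism $\pi_1(V)\to\Gamma$, where $\Gamma$ is residually finite and torsion free. There is a rational fibration of $V$, regular near its general fiber $F$, with two properties. The group $\pi_1(F)$ has trivial image in $\Gamma$. Conversely, if a subvariety passes through a very general point and the fundamental group of its normalization has trivial image, then it lies in a fiber.

\begin{prop}[Koll\'ar]\label{kollar}
Let $P$ be a line bundle on $V$ with $P\equiv K_V+B+L$. Here $B$ is a $\Q$-divisor with simple normal crossing support and coefficients in $[0,1)$, and $L$ is an ample $\Q$-divisor. If $H^0(F,P)\neq0$, then $H^0(V,P)\neq0$.
\end{prop}

A proof is given in Section 7. We now compare the two extensions of $K_X$. Write
\begin{equation}\label{U}
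K_\Y\sim\cK+\sum_k u_kY_k,\qquad u_k\in\Z .
\end{equation}
Since $Y_0\sim0$, we may assume that $\min u_k=0$.

\begin{prop}\label{extreme}
\begin{enumerate}
\item If $\cK|_{Y_k}$ is big, then $k=1$.
\item We have $u_1=0$, and $w_1\leq w_j$ whenever $u_j=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $V$ be a connected component of $Y_k^{(1)}$. Let $F$ be a general fiber of its Shafarevich map with respect to $\pi_1(V)\to\pi$. The bundles $\cK$, $\cH$ and $\cM$ are numerically trivial on $F$. By \eqref{adj}, Proposition \ref{kollar} and Corollary \ref{only}, we have $k=1$ as soon as $H^0(F,P_k\otimes\cM)\neq0$.

If $\cK|_{Y_k}$ is big, then $\cK|_F$ is both big and numerically trivial. So $F$ is a point, and assertion 1 follows.

For assertion 2, take the index $k$ with $u_k=0$ for which $w_k$ is smallest. We must show that $k=1$. Adjunction and \eqref{U} give $P_k\sim\cK|_{Y_k}+E$, where
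\[
E=\sum_{w_j>w_k}u_jY_j|_{Y_k}+\sum_{w_j<w_k}(u_j-1)Y_j|_{Y_k}.
\]
By the choice of $k$, the divisor $E$ is effective. On $F$, the line bundles $P_k\otimes\cM$ and $\cO(E)$ are numerically equivalent. By \eqref{adj} and Kawamata--Viehweg vanishing, neither has higher cohomology. Hence $h^0(F,P_k\otimes\cM)=h^0(F,\cO(E))>0$.
\end{proof}

\section{Proof of the main theorem}

Proposition \ref{easy} shows that (A) implies (B) and (C). Conversely, assume (B), or assume (C) with $\pi$ word-hyperbolic or CAT(0). In both cases the outer action of $I_K$ on $\Delta$ is trivial, and the assumption persists under finite extensions of $K$. We first make such an extension and take $\mu:\Y\to\X$ as in Proposition \ref{models}. By Proposition \ref{pi1}, the results of Sections 4 and 5 apply.

\medskip
\emph{Step 1: $X_0$ is irreducible.} Since $\X$ is klt, the inverse image under $\mu$ of a small contractible neighborhood of any point is simply connected \cite[Theorem 1.1]{Tak}. So $\cK$ and $\cH$ are topologically trivial on these inverse images. In particular they are $\mu$-numerically trivial.

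Write $K_\Y=\mu^*K_\X+\sum a_kY_k$. As $\mu^*X_0=Y_0$, the number $a_k$ is the log discrepancy of $(\X,X_0)$ at $Y_k$. Thus $a_k\geq0$, with equality if $Y_k$ is not $\mu$-exceptional. Put $c_k=u_k-a_k$ and $C=\sum c_kY_k$, so that
\[
\mu^*K_\X\sim_\Q\cK+C .
\]
Let $c^+$ and $c^-$ be the largest and smallest $c_k$ among the nonexceptional components. The divisor $c^+Y_0-C$ is $\mu$-numerically trivial and has effective push-forward. So it is effective by the negativity lemma \cite[Lemma 3.39]{KM}. If $Y_k$ is nonexceptional with $c_k=c^+$, this divisor does not contain $Y_k$, and
\[
\cK|_{Y_k}\equiv\mu^*K_\X|_{Y_k}+(c^+Y_0-C)|_{Y_k}
\]
is big. By Proposition \ref{extreme}.1, $Y_1$ is nonexceptional and is the only nonexceptional component with $c_k=c^+$.

By Proposition \ref{extreme}.2, $c^+=c_1=u_1=0$. But $c_k=u_k\geq0$ on nonexceptional components, so $c^-\geq0$. Hence $c^-=c^+$, and $Y_1$ is the only nonexceptional component. The negativity lemma now gives $C=0$, that is, $a_k=u_k$ for all $k$.

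\medskip
\emph{Step 2: $X_0$ is canonical and Gorenstein.} The divisor $W-w_1Y_0$ is $\mu$-exceptional. It is also $\mu$-ample, because $\cH$ is $\mu$-numerically trivial. By the negativity lemma, its negative is effective. Its support contains every exceptional divisor, since each is covered by contracted curves. Thus $w_k<w_1$ for all $k\neq1$.

Proposition \ref{extreme}.2 now shows that $a_k=u_k\geq1$ for all $k\neq1$. So $(\X,X_0)$ is plt, and $X_0$ is normal \cite[Proposition 5.51]{KM}. By adjunction,
\[
K_{Y_1}=\mu^*K_{X_0}+\sum_{k\neq1}(a_k-1)Y_k|_{Y_1},
\]
so $X_0$ has canonical singularities.

Since $R^1\mu_*\cO_\Y=0$ and $\cK$ is topologically trivial locally over $\X$, the exponential sequence shows that $\cK$ descends to a line bundle on $\X$. Hence $K_\X$ is Cartier. As $\X$ is Cohen--Macaulay, $X_0$ is Gorenstein.

\medskip
\emph{Step 3: descent to the original field.} This step adapts Borel's argument on finite group actions on aspherical manifolds. The model is determined by the lattices $H^0(\X,mK_\X)$, so we may replace $O_K$ by its henselization. We have constructed $\X$ over a cyclic extension of $K$, with Galois group $\Sigma$. By uniqueness, $\Sigma$ acts on $\X$.

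If a subgroup of $\Sigma$ acts trivially on $X_0$, then the lattices are generated by its invariants, by averaging and Nakayama's lemma. In that case the model descends to the fixed field. So we may assume that $\Sigma$ acts faithfully on $X_0$, and we must show that $\Sigma=1$.

The outer action is trivial and $\Delta$ has trivial center, so $\pi_1^{\rm et}(X)=\Delta\times I_K$. The projection to $\Delta$ defines a $\Delta$-covering of $X$ over $K$. By Proposition \ref{easy}, its base change extends to the universal \'etale covering of $\X$. This covering therefore carries an action of $\Sigma$ which commutes with $\Delta$.

The stabilizer in $\Sigma$ of a point of $X_0$ acts on the fiber through a homomorphism to $\Delta$. This is trivial, since $\Delta$ is torsion free. Hence the covering of $X_0$ descends to $X_0/\Sigma$. For a prime $l$, take $u\in H^{2n}(\Delta,\Z_l)$ with $\int_{X_0}u=\int_{X_t}u=1$. On $X_0$ this class is pulled back from $X_0/\Sigma$, so its integral is divisible by $|\Sigma|$ in $\Z_l$. As $l$ is arbitrary, $\Sigma=1$. This proves (A).

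\medskip
\emph{Step 4: isolated singularities.} Let $\Phi\subset X_t$ be the Milnor fiber of an isolated singular point of $X_0$. Every class in $H^n(X_t,\Q_l)$ comes from $\Delta$, so it extends to $\X$ and vanishes on $\Phi$. Therefore the intersection form on $H_n(\Phi,\Q)$ is zero.

The Dynkin diagram of an isolated hypersurface singularity is connected \cite{La}, so such a singularity must have Milnor number $1$. For even $n$ its vanishing sphere would have self-intersection $\pm2$, so $n$ is odd. Finally, normal curves are smooth, and canonical surface singularities are isolated hypersurface singularities. This completes the proof of Theorem \ref{main}. \qed

\section{Appendix}

We prove Proposition \ref{kollar}. The result and the method are Koll\'ar's \cite{Ko1}, \cite{Ko2}.

Let $f:V\dashrightarrow S$ be the Shafarevich map, with $S$ smooth and projective of dimension $d$. We may assume that $d>0$. Take a log resolution $\tau:V'\to V$ which resolves $f$ and is an isomorphism near a general fiber. Take a small effective exceptional $\Q$-divisor $E$ with $\tau^*L-E$ ample. The line bundle
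\[
K_{V'}+\lceil\tau^*(P-K_V-B)-E\rceil
\]
satisfies the same hypotheses as $P$, and its sections are sections of $P$. So we may assume that $f$ is a morphism. Write $L=f^*A+L_1$, where $A$ and $L_1$ are ample $\Q$-divisors on $S$ and $V$.

Choose a decreasing sequence of normal subgroups of finite index in $\Gamma$ with trivial intersection. Let $V_i\to V$ be the associated connected coverings, and $V_i\to S_i\to S$ the Stein factorizations. A general fiber lifts isomorphically to $V_i$. Hence, over a fixed dense open subset of $S$, the map $S_i\to S$ is \'etale and $V_i=V\times_SS_i$.

Let $Z\subset S$ be a subvariety of positive dimension through a very general point. The component of $f^{-1}(Z)$ which dominates $Z$ does not lie in a fiber. So the fundamental group of its normalization has infinite image in $\Gamma$. Therefore the degrees over $Z$ of the components of its inverse image in $S_i$ tend to infinity.

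For a given $c$, the subvarieties $Z$ with $A^{\dim Z}\cdot Z\leq c$ form finitely many families. After a finite stratification, the image in $\Gamma$ just considered is constant up to conjugacy in each family. So for large $i$, every subvariety $Z'\subset S_i$ of positive dimension through a very general point satisfies $A^{\dim Z'}\cdot Z'>c$.

By \cite[Theorem 3.1]{EKL}, if $A^r\cdot Z'\geq(r\alpha)^r$ for all such $Z'$, where $r=\dim Z'$, then the Seshadri constant of $A$ at a very general point is at least $\alpha$. (For $d=1$ this is trivial.) We can thus choose $i$ and a very general point $s\in S_i$ at which the Seshadri constant exceeds $d$.

Let $\sigma:\widehat V\to V_i$ be the blow-up of the fiber $F$ over $s$, with exceptional divisor $E_F$. Then $\sigma^*f^*A-dE_F$ is nef, and
\[
\sigma^*P-E_F\equiv K_{\widehat V}+\sigma^*B+(\sigma^*f^*A-dE_F)+\sigma^*L_1 .
\]
Since $F$ is transversal to the strata of $B$, Kawamata--Viehweg vanishing gives $H^1(\widehat V,\sigma^*P-E_F)=0$. So $H^0(V_i,P)\to H^0(F,P)$ is surjective, and $H^0(V_i,P)\neq0$. By vanishing on $V$ and on $V_i$,
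\[
h^0(V,P)=\chi(V,P)=\frac{\chi(V_i,P)}{\deg(V_i/V)}=\frac{h^0(V_i,P)}{\deg(V_i/V)}>0 .
\]
This proves the proposition. \qed

\end{document}
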